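# A Short Proof of the Equivalence of the Dynamic Markov Properties for Local Independence Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local independence graphs show which types of past events enter the intensities of a marked point process. Their use rests on a theorem of Didelez (2008), by which the pairwise, local and global dynamic Markov properties are equivalent. A short proof is given. For each δ-separation the reduced intensity is written down as a ratio of two integrals and checked against the definition of an intensity by Tonelli's theorem. Graphoid axioms, conditional independence and the innovation theorem are not used. The intensities may vanish or be unbounded, and measurable separability is needed only to pass from the pairwise to the local property.

## 1 Introduction

Event history studies seldom record everything that happens to an individual. Treatments and hospital admissions may be on file while the changes in health that prompted them are not. When some types of events are ignored, the intensities of the others change, and new dependencies can appear. One would like to know which independencies survive.

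Graphical models answer questions of this kind. For processes in continuous time the relevant concept is local independence, which goes back to Schweder (1970) and Aalen (1987). Didelez (2008) represented it by directed graphs, possibly with cycles, and introduced δ-separation to identify the local independencies of a subprocess. Her main result (Theorem 3.5 in the arXiv version, whose numbering we follow) is that the resulting global Markov property is equivalent to the pairwise and local ones. It underlies later work on causal identification (Røysland et al., 2022).

The original proof is a backward induction on the size of the separating set. It needs asymmetric graphoid properties of both local independence and δ-separation (Didelez, 2006), a second description of δ-separation by trails, and a restricted right decomposition property whose formal proof is in Didelez (2000). Mogensen et al. (2018) develop the axiomatic approach so that it also covers diffusions. The shortest argument known to us, and the closest to ours, is that of Eichler et al. (2017, proof of Theorem 3.5) for stationary point processes. They factorise the likelihood over the cliques of a moral graph, invoke the global Markov property of undirected graphical models to obtain conditional independence of histories, and carry this over to the intensities. Conditional independence of histories is also studied by Niemiro (2024) and, for stochastic differential equations, by Boeken and Mooij (2026).

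In this paper we go directly from the likelihood to the intensity. A δ-separation singles out a set $U$ of ignored marks. We average the full intensity over the history of $U$, weighting by those factors of the likelihood in which $U$ occurs. The other factors can be absorbed into the test function in the definition of an intensity, so the average is the required intensity. The ingredients are not new. The factorisation by marks is in Didelez (2008, section 3.3), the average is a form of the Bayes formula of filtering theory (Brémaud, 1981; Arjas et al., 1992), and choosing $U$ by connectivity is familiar from undirected models (Lauritzen, 1996). Our contribution is to combine them so that no intermediate Markov property or calculus of independence statements is required.

Section 2 sets out the assumptions and recalls local independence. The theorem is stated in section 3.2 and the formula for the reduced intensity in section 3.3. Section 4 compares the argument with its predecessors. The proof occupies Appendices A.1 and A.2, and the classical likelihood formula is derived in Appendix A.3 for completeness.

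## 2 Marked point processes and local independence

### 2.1 Histories, intensities and the likelihood

Let $V=\{1,\dots,K\}$ be the set of marks and let $\mathcal T=[0,\tau]$ or $[0,\tau)$, with $\tau<\infty$. For a marked point process on $\mathcal T$, let $N_k(t)$ count the events with mark $k$ in $(0,t]$, and let $X^k_t$ be the set of their times *strictly before* $t$. For $D\subset V$ put $X^D_t=(X^k_t)_{k\in D}$.

The σ-field $\mathcal F^D_t$ is generated by $N_k(s)$, $k\in D$, $s\le t$, and the null sets. Up to indistinguishability, the $\mathcal F^D$-predictable processes are those of the form $h(t,X^D_t)$ with $h$ Borel (cf. Jacod, 1975).

For $k\in D$, an *$\mathcal F^D$-intensity* of $N_k$ is an $\mathcal F^D$-predictable process $\lambda\ge0$ such that

$$
E\int_{\mathcal T} h(t,X^D_t)\,dN_k(t)=E\int_{\mathcal T} h(t,X^D_t)\,\lambda(t)\,dt\qquad\text{for all Borel } h\ge 0. \tag{1}
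$$

This is the usual integrated form of the requirement that $N_k-\int\lambda\,dt$ be a local martingale (a martingale if $N_k$ is integrable). Restricting $h$ to $\{N_k(t-)<n\}$ shows that an intensity is finite and unique outside a $dt\otimes P$-null set. An $\mathcal F^D$-intensity that is $\mathcal F^{D'}$-predictable, where $k\in D'\subset D$, is also an $\mathcal F^{D'}$-intensity, since there are fewer functions $h$ to check.

**Assumption 2.1** *Standing conditions.* Only finitely many events occur in $\mathcal T$, no two of them simultaneously, and each $N_k$ has an $\mathcal F^V$-intensity $\lambda_k$.

These conditions are all assumed in Didelez (2008). By (1), an event at a fixed time has probability zero, so $\mathcal F^D_t$ is generated by $X^D_t$ and the null sets.

Densities will refer to the following measure $dx_k$ on finite subsets of $(0,\tau)$. It gives mass one to the empty set, and on sets $\{s_1<\dots<s_n\}$ it is $ds_1\cdots ds_n$. We write $dx_D$ for the product over $k\in D$, and $x|_s$ for the part of a history $x$ strictly before $s$. Empty products are one, integration over no variables does nothing, $e^{-\infty}=0$ and $0\cdot\infty=0$. The next formula is classical (Jacod, 1975; Andersen et al., 1993).

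**Proposition 2.2** *Likelihood.* Suppose that for each $k\in D$ the process $\alpha_k(t,X^D_t)$ is an $\mathcal F^D$-intensity of $N_k$, where $\alpha_k$ is Borel with values in $[0,\infty)$. Then $X^D_t$ has density $\prod_{k\in D}L_k(t,x)$ with respect to $dx_D$, where

$$
L_k(t,x)=\mathbf 1\{x_k\subset(0,t)\}\ \prod_{s\in x_k}\alpha_k(s,x|_s)\ \exp\Big(-\int_0^t\alpha_k(s,x|_s)\,ds\Big). \tag{2}
$$

All we shall need from (2) is that $L_k$ is Borel and involves only $x_k$ and the components on which $\alpha_k$ depends.

### 2.2 Local independence

**Definition 2.3** *Local independence* (Didelez, 2008). For disjoint $A,B,C\subset V$ we write $A\nrightarrow B\mid C$ if every $N_b$, $b\in B$, has an $\mathcal F^{A\cup B\cup C}$-intensity that is $\mathcal F^{B\cup C}_t$-measurable at each $t\in\mathcal T$.

**Example 1.** *Recurrent attacks.* A patient's history consists of consultations ($a$), attacks ($b$), doses of a drug ($c$) and episodes of inflammation ($u$). Suppose that the intensity of attacks depends only on earlier attacks and inflammation. Inflammation is not recorded. We ask whether consultations then help to predict attacks once the doses are known, or whether $\{a\}\nrightarrow\{b\}\mid\{c\}$.

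## 3 Local independence graphs

### 3.1 Graphs and δ-separation

Let $G$ be a directed graph on $V$ without loops. Cycles and pairs of opposite edges are allowed. The parents of $k$ form the set $\mathrm{pa}(k)=\{j:j\to k\}$, and $\mathrm{cl}(k)=\mathrm{pa}(k)\cup\{k\}$. The smallest set that contains $D$ and the parents of all its own members is denoted by $\mathrm{An}(D)$. To *moralise* a directed graph is to join any two vertices with a common child and then forget all directions.

**Definition 3.1** *δ-separation* (Didelez, 2008). Let $A,B,C\subset V$ be disjoint and let $W=\mathrm{An}(A\cup B\cup C)$. Restrict $G$ to $W$, delete all edges starting in $B$, and moralise. Call the result $M$. Then $C$ *δ-separates* $A$ from $B$ if every path in $M$ between $A$ and $B$ meets $C$.

**Example 1 ctd.** Suppose the edges are $a\rightleftarrows c$, $c\to u$, $u\rightleftarrows b$ and $b\to a$. For $A=\{a\}$, $B=\{b\}$ and $C=\{c\}$, the graph $M$ is the path $a-c-u-b$. Hence the doses δ-separate the consultations from the attacks.

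### 3.2 Dynamic Markov properties

**Definition 3.2** *Pairwise, local and global dynamic Markov properties.* These are, respectively:

- **(P)** $\{j\}\nrightarrow\{k\}\mid V\setminus\{j,k\}$ whenever $j\notin\mathrm{cl}(k)$;
- **(L)** $V\setminus\mathrm{cl}(k)\nrightarrow\{k\}\mid\mathrm{pa}(k)$ for every $k\in V$;
- **(G)** $A\nrightarrow B\mid C$ whenever $C$ δ-separates $A$ from $B$.

A graph satisfying (P) is a *local independence graph* of the process. The condition of measurable separability under which Didelez (2008) proves the equivalence is

$$
\mathcal F^D_t\cap\mathcal F^{D'}_t=\mathcal F^{D\cap D'}_t\qquad\text{for all } D,D'\subset V,\ t\in\mathcal T. \tag{3}
$$

**Theorem 3.3** *Equivalence of the Markov properties.* Under Assumption 2.1 we have (G) ⇔ (L) ⇒ (P). If (3) also holds, then (P), (L) and (G) are equivalent.

See Appendix A.2 for the proof. The original induction appeals to (3) repeatedly, whereas here it enters only in (P) ⇒ (L). The next example shows that (3) can fail in an ordinary model, and that this one implication may then fail too.

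**Example 2.** *Illness and death.* An initially healthy person falls ill (mark 1) at rate one while healthy. While ill, the person recovers (mark 2) or dies (mark 3), each at rate one. If $T$ is the time of death, then death before $t$ during the first illness is the event

$$
F_t=\{T<t,\ N_1(T)=1\}=\{T<t,\ N_2(T)=0\}.
$$

It belongs to both $\mathcal F^{\{1,3\}}_t$ and $\mathcal F^{\{2,3\}}_t$. Its conditional probability given $T=s<t$ lies strictly between zero and one, so for $t>0$ it does not belong to $\mathcal F^{\{3\}}_t$. Thus (3) fails in every system containing these three marks, although (L) still implies (G) there.

Now add a fourth mark with intensity $\mathbf 1_{F_t}$. Let $G$ have all six edges among $1,2,3$ and the edge $3\to4$. The two descriptions of $F_t$ give (P). However, $F_t$ remains uncertain given $T=s<t$ and $N_4(t)=0$, so (L) fails at $k=4$.

### 3.3 Likelihood factorisation and the reduced intensity

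Under (L) we may take $\lambda_k(t)=\alpha_k(t,X^{\mathrm{cl}(k)}_t)$ with $\alpha_k$ finite and Borel (Corollary A.2). The factor $L_k$ in (2) is then a function of $(t,x_{\mathrm{cl}(k)})$. We prove (L) ⇒ (G) in the following explicit form. Throughout, a ratio whose denominator is $0$ or $\infty$ is set to zero.

**Proposition 3.4** *Reduced intensity.* Assume (L) and let $C$ δ-separate $A$ from $B$, with $W$ and $M$ as in Definition 3.1. Let $U$ consist of the vertices of $W\setminus(B\cup C)$ that can be reached from $B$ by a path in $M$ avoiding $C$. For $b\in B$ put

$$
\beta_b=\frac{\int\alpha_b\,f\,dx_U}{\int f\,dx_U},\qquad\text{where}\quad f=\prod_{k\in W:\ \mathrm{cl}(k)\cap U\neq\emptyset}L_k. \tag{4}
$$

Then $\beta_b$ depends only on $(t,x_{B\cup C})$, and $\beta_b(t,X^{B\cup C}_t)$ is an $\mathcal F^{A\cup B\cup C}$-intensity of $N_b$.

**Example 1 ctd.** Here $U=\{u\}$ and $f=L_uL_b$, so the consultations do not occur in (4). The edge $b\to a$ makes $L_a$ depend on $x_b$, which is harmless because $x_b$ is not integrated out. An additional edge $u\to c$ would move $L_c$, and with it $x_a$, under the integrals. This is what the moral edge $a-u$ would then record.

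### 3.4 Extensions

For overlapping sets, Didelez (2008) defines δ-separation by replacing $A$ with $A\setminus(B\cup C)$ and $C$ with $C\setminus B$. This changes neither $A\cup B\cup C$ nor $B\cup C$, so (G) extends to that case.

Suppose next that the process is stopped at the first occurrence $T$ of a mark $d$, such as death, and that $\lambda_k(t)=\alpha_k(t,X_t^{\mathrm{cl}(k)})\mathbf 1\{t\le T\}$. Then (L) holds once edges from $d$ to all other vertices are added. If $d\in B\cup C$, these edges affect neither $W$ nor δ-separation: they are deleted when $d\in B$, and they add to $M$ only edges at $d$ when $d\in C$. Such separations can therefore be read from the original graph.

## 4 Discussion and conclusions

The proof of (L) ⇒ (G) rests on two facts. The likelihood factors containing $U$ involve only $U\cup B\cup C$, and the remaining factors pass through an integral over $x_U$. Compared with Didelez (2008), this removes the induction and its case distinctions, both lists of graphoid properties, the trail criterion and right decomposition. The likelihood is no extra cost, since her argument for right decomposition already draws on it.

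Eichler et al. (2017) start from the same factorisation, and the saving over their argument is accordingly smaller. We do not need the Markov property of undirected models, or a translation of the asymmetric separation into a symmetric one to which that property applies. Nor do we need to return from conditional independence to intensities, because (4) is predictable by construction and is checked directly in (1). Their setting of stationary processes on the whole real line lies outside the theorem considered here.

Formula (4) also shows which parts of the model determine the reduced intensity. It involves only $\alpha_b$ and the functions $\alpha_k$ occurring in $f$. Hence the same $\beta_b$ is valid for every process that satisfies Assumption 2.1 and (L) for $G$ and shares these functions, whatever its other intensities are.

## A Appendix

### A.1 An averaging identity

**Lemma A.1** *Averaging.* Let $U,S,R\subset V$ be disjoint. Let $\alpha$ and $f$ be Borel functions of $(t,x_U,x_S)$ and let $g$ be a Borel function of $(t,x_S,x_R)$, all with values in $[0,\infty)$. Suppose that $X^{U\cup S\cup R}_t$ has density $fg$ for every $t$. Then

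$$
\beta(t,x_S)=\frac{\int\alpha f\,dx_U}{\int f\,dx_U}
$$

is Borel, and $E(h\alpha)=E(h\beta)$ for every $t$ and every Borel $h(t,x_S,x_R)\ge0$, the functions being evaluated at $(t,X_t)$.

**Proof:** By Tonelli's theorem $\beta$ is Borel, and the two expectations are the integrals over $(x_S,x_R)$ of

$$
hg\int\alpha f\,dx_U\qquad\text{and}\qquad hg\,\beta\int f\,dx_U .
$$

These agree wherever $\int f\,dx_U$ is finite. Where it is infinite, $g=0$ almost everywhere, because $fg$ integrates to one. □

The case $g=1$ settles the choice of versions.

**Corollary A.2** *Predictable versions.* If $\lambda_k(t)$ is $\mathcal F^S_t$-measurable for almost every $t$, then $N_k$ has an $\mathcal F^V$-intensity of the form $\beta(t,X^S_t)$ with $\beta$ finite and Borel.

**Proof:** Write $\lambda_k(t)=\alpha(t,X^V_t)$ with $\alpha$ finite. Apply the lemma with $U=V\setminus S$, $R=\emptyset$, $g=1$, and $f$ the density of $X^V_t$ from Proposition 2.2. For almost every $t$, the non-negative variables $\lambda_k(t)$ and $\beta(t,X^S_t)$ are both $\mathcal F^S_t$-measurable and have the same integral over each set in $\mathcal F^S_t$. They are therefore almost surely equal. Any infinite values of $\beta$ may be replaced by zero. □

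### A.2 Proof of Theorem 3.3 and Proposition 3.4

**(L) ⇒ (G).** It suffices to prove Proposition 3.4. Put $S=B\cup C$ and $R=W\setminus(U\cup S)$. The δ-separation says that $A\cap U=\emptyset$, so $A\subset R$.

By the definition of $U$, every neighbour in $M$ of a vertex in $B\cup U$ lies in $U\cup S$. For $k\in W$, the vertices of $\{k\}\cup(\mathrm{pa}(k)\setminus B)$ are pairwise adjacent in $M$. If $k\in B$, or if $\mathrm{cl}(k)$ meets $U$, then one of these vertices lies in $B\cup U$, and hence $\mathrm{cl}(k)\subset U\cup S$. Thus $\alpha_b$ and $f$ are functions of $(t,x_U,x_S)$, and $\beta_b$ is a function of $(t,x_S)$.

For $k\in W$ we have $\mathrm{cl}(k)\subset W$, so $\lambda_k$ is also an $\mathcal F^W$-intensity. By Proposition 2.2, $X^W_t$ has density $\prod_{k\in W}L_k=fg$, where $g$ collects the factors not in $f$ and so does not involve $x_U$. For any $h=h(t,X^{A\cup B\cup C}_t)\ge0$, equation (1) for $\lambda_b$ and Lemma A.1 give

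$$
E\int_{\mathcal T}h\,dN_b=\int_{\mathcal T}E(h\alpha_b)\,dt=\int_{\mathcal T}E(h\beta_b)\,dt .
$$

This is the statement that $\beta_b(t,X^{B\cup C}_t)$ is an $\mathcal F^{A\cup B\cup C}$-intensity of $N_b$.

**(G) ⇒ (L).** Once the edges starting in $B=\{k\}$ are deleted, $k$ has no children, so its neighbours in $M$ are its parents. Hence $\mathrm{pa}(k)$ δ-separates $V\setminus\mathrm{cl}(k)$ from $\{k\}$.

**(L) ⇒ (P).** If $j\notin\mathrm{cl}(k)$, then $\mathcal F^{\mathrm{cl}(k)}_t\subset\mathcal F^{V\setminus\{j\}}_t$.

**(P) ⇒ (L) under (3).** By (P) and the uniqueness of intensities, for almost every $t$ the variable $\lambda_k(t)$ is $\mathcal F^{V\setminus\{j\}}_t$-measurable for all $j\notin\mathrm{cl}(k)$. By (3) it is then $\mathcal F^{\mathrm{cl}(k)}_t$-measurable. Corollary A.2 provides a version for which this holds at every $t$. □

### A.3 Proof of Proposition 2.2

We include the standard derivation to make plain that it needs neither bounded nor positive intensities.

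Let $(T_n,E_n)$ be the successive times and marks of the events with marks in $D$. Set $T_0=0$, and $T_n=\infty$ if there are fewer than $n$ such events. On $\{T_n<\infty\}$, let $Z_n$ be the history formed by the first $n$ of them. Put $\alpha=\sum_{k\in D}\alpha_k$ and $q(s\mid z)=P(T_{n+1}\ge s\mid Z_n=z)$.

We have $X^D_s=Z_n$ when $T_n<s\le T_{n+1}$. Apply (1) with $h(s,x)=\mathbf 1\{s\in I,\ x\in\Gamma\}$, where $I$ is an interval with rational endpoints and $\Gamma$ is a Borel set of histories with exactly $n$ events. For almost every value $z$ of $Z_n$, with last event time $t_n$ (and $t_0=0$), this yields

$$
P(T_{n+1}\in ds,\ E_{n+1}=k\mid Z_n=z)=\alpha_k(s,z)\,q(s\mid z)\,ds,\qquad s\in\mathcal T,\ s>t_n. \tag{5}
$$

Summing over $k$ shows that $q$ is absolutely continuous, with $q'=-\alpha q$ almost everywhere and $q(t_n\mid z)=1$. Therefore

$$
q(s\mid z)=\exp\Big(-\int_{t_n}^s\alpha(r,z)\,dr\Big)
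$$

as long as $q>0$. If $q$ reaches zero, continuity forces the integral to be infinite at its first zero. The formula thus remains true from there on.

The density of $X^D_t$ at a history $z$ with $n$ events before $t$ is the product of the $n$ successive densities (5) and the probability $q(t\mid z)$ of no further event before $t$. It refers to Lebesgue measure for the ordered times and counting measure for the marks, which is $dx_D$ apart from the null set of tied times. Sorting the factors by mark gives (2). □
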